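\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amsfonts,amssymb,cite}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\E}{\mathbb{E}}

\title{The minimum number of Hamilton cycles in dense hamiltonian graphs: a sharp counting version of Sheehan's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sheehan showed in 1977 that a graph of order $n$ with exactly one Hamilton cycle has at most $\lfloor n^2/4\rfloor+1$ edges. We determine how fast the number of Hamilton cycles must grow beyond this threshold. For every sufficiently large $k$ and every $n$, a hamiltonian graph of order $n$ with at least $\lfloor n^2/4\rfloor+\lfloor k^2/4\rfloor+1$ edges has at least $k!$ Hamilton cycles. The bound is attained whenever $n-k$ is odd and at least $3$. Consequently, the minimum number of Hamilton cycles forced by $t$ edges above Sheehan's threshold is determined exactly along an infinite sequence of values of $t$, and up to a factor $O(t)$ for all $t$.
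\end{abstract}

\section{Introduction}
A Hamilton cycle of a graph is a cycle containing all its vertices, and a graph that has one is called hamiltonian. Conditions that force one Hamilton cycle tend to force many. For instance, Dirac~\cite{Dirac} proved that minimum degree $n/2$ guarantees a Hamilton cycle in a graph of order $n\ge3$, and Cuckler and Kahn~\cite{CK} proved that it guarantees $n!/(2+o(1))^n$ of them.

The picture changes if we assume only that the graph is hamiltonian and has many edges. Let $e(G)$ be the number of edges of $G$. By Bondy's theorem~\cite{Bondy}, a hamiltonian graph of order $n$ with $e(G)>n^2/4$ has cycles of all lengths from $3$ to $n$. Sheehan~\cite{Sheehan} proved that each length occurs at least twice as soon as
\begin{equation}\label{eq:Sheehan}
e(G)>\floor{\frac{n^2}{4}}+1.
\end{equation}
This threshold is sharp for Hamilton cycles, and Barefoot and Entringer~\cite{BE} enumerated the extremal graphs. Hilton conjectured that \eqref{eq:Sheehan} forces $n-\ell+2$ cycles of each length $\ell$. Li, Xu and Zhou~\cite{LXZ} recently proved this for $n\ge440$.

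These results concern graphs just above the threshold, where two Hamilton cycles are all that can be guaranteed. We study the whole range of sizes, from \eqref{eq:Sheehan} up to the complete graph. Let $h(G)$ be the number of Hamilton cycles of $G$, and put
\[
h(n,t)=\min\left\{h(G): G \text{ is hamiltonian of order $n$},\ e(G)=\floor{\frac{n^2}{4}}+1+t\right\}
\]
for those $t\ge0$ for which such graphs exist. Sheehan's results say that $h(n,0)=1$ and $h(n,1)=2$ for $n\ge5$. Deleting one edge from every Hamilton cycle but one, we see that they also give $h(n,t)\ge t+1$. We are not aware of a better general bound in the literature. Our main result is the following.

\begin{theorem}\label{thm:main}
There is an absolute constant $k_0$ such that the following holds for all integers $k\ge k_0$ and all $n$. If $G$ is a hamiltonian graph of order $n$ satisfying
\begin{equation}\label{eq:main}
e(G)\ge\floor{\frac{n^2}{4}}+\floor{\frac{k^2}{4}}+1,
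\end{equation}
then $h(G)\ge k!$.
\end{theorem}

No relation between $n$ and $k$ is assumed. The theorem therefore covers both a bounded number of extra edges and every edge density above $1/2$. Together with a construction in Section~\ref{sec:remarks}, it gives the following.

\begin{corollary}\label{cor:main}
If $k\ge k_0$ and $n-k\ge3$ is odd, then $h(n,\lfloor k^2/4\rfloor)=k!$. Moreover, for all $t\ge k_0^2/4$ and all $n$ for which $h(n,t)$ is defined,
\[
\lfloor2\sqrt t\rfloor!\le h(n,t)\le\bigl(\lfloor2\sqrt t\rfloor+2\bigr)!.
\]
\end{corollary}

On the way we prove an explicit bound that holds for all $k$. It requires about $(n-k)/4$ more edges than Theorem~\ref{thm:main}, and it is attained when $n=k+3$.

\begin{theorem}\label{thm:explicit}
Let $k\ge1$ be an integer. If $G$ is a hamiltonian graph of order $n$ with $e(G)\ge\frac{n(n+1)+k(k-1)}{4}$, then $h(G)\ge k!$.
\end{theorem}

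The proofs use the classical exchange of two edges of a Hamilton cycle for two crossing chords, as in the work of Ore~\cite{Ore}, Bondy~\cite{Bondy}, P\'osa~\cite{Posa} and Sheehan~\cite{Sheehan}. Our main tools are two isoperimetric inequalities, which show that a family of orderings admitting many such exchanges is factorially large. They are in the spirit of Harper's inequality for the cube~\cite{Harper}. For permutations in which the first entry is transposed with another entry, a related minimum degree bound is due to Li and Xu~\cite{LX}.

Our question is the analogue for Hamilton cycles of the Erd\H{o}s--Rademacher problem, which asks how many triangles are forced by $t$ edges above Mantel's threshold; see~\cite{LS}. The corresponding question for perfect matchings was studied by Dudek and Schmitt~\cite{DS} and by Hartke, Stolee, West and Yancey~\cite{HSWY}. For further results on graphs with few Hamilton cycles, see~\cite{GMZ}.

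\section{Preliminaries}
Graphs are finite and simple, $d(v)$ is the degree of $v$, and logarithms are natural. For an edge $ab$ of a graph $G$ of order $n$, let $h_{ab}(G)$ be the number of Hamilton cycles containing $ab$, and put
\[
\rho(ab)=d(a)+d(b)-n.
\]

Let $H=v_0v_1\cdots v_{n-1}v_0$ be a Hamilton cycle, with indices modulo $n\ge4$, and write $e_i=v_iv_{i+1}$. The \emph{diagonals} of a pair $\{e_i,e_j\}$ of vertex-disjoint edges are $v_iv_j$ and $v_{i+1}v_{j+1}$. The pair is a \emph{switch} if both diagonals are edges of $G$, and a \emph{gap} if neither is. Replacing a switch by its diagonals gives another Hamilton cycle, in which the two new edges form a switch leading back to $H$. Let $S(H)$ and $Z(H)$ be the numbers of switches and gaps of $H$. Let $s_H(f)$ and $z_H(f)$ be the numbers of those containing the edge $f$.

\begin{lemma}\label{lem:switch}
Let $H$ be a Hamilton cycle of $G$ and let $ab\in E(H)$. Then\\
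(i) $\rho(ab)=1+s_H(ab)-z_H(ab)$,\\
(ii) $S(H)=2e(G)-\frac{n(n+1)}2+Z(H)$,\\
(iii) $(\rho(ab)+1)h_{ab}(G)\le2h(G)$.
\end{lemma}
\begin{proof}
Each of the $d(a)+d(b)-4$ chords at $a$ or $b$ is a diagonal of exactly one of the $n-3$ pairs containing $ab$. This gives (i), and summing (i) over $E(H)$ gives (ii). By (i), each Hamilton cycle through $ab$ can be switched to at least $\rho(ab)-1$ cycles avoiding $ab$. A cycle avoiding $ab$ arises at most twice, since its chord $ab$ is a diagonal of exactly two pairs. Hence $(\rho(ab)-1)h_{ab}(G)\le2(h(G)-h_{ab}(G))$, which is (iii).
\end{proof}

In the rest of this section, a \emph{family} is a nonempty set of orderings $\pi=(v_1,\dots,v_N)$ of a fixed finite set. For a family $A$ and $\pi\in A$, let $R_A(\pi)$ be the number of pairs $j<l$ such that reversing $v_j,\dots,v_l$ gives a member of $A$. Let $r_A(\pi)$ be the number of such pairs with $j=1$. Thus $r_A(\pi)$ is the degree of $\pi$ in the graph on $A$ whose edges are the prefix reversals. Note that for each ordering and each entry, exactly one prefix reversal, possibly trivial, brings that entry to the front.

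\begin{lemma}\label{lem:prefix}
Every family $A$ satisfies
\[
\sum_{\pi\in A}\log\bigl((r_A(\pi)+1)!\bigr)\le|A|\log|A|.
\]
\end{lemma}
\begin{proof}
We use induction on $N$, the case $N=1$ being trivial. Partition $A$ into nonempty sets $A_c$ according to the last entry $c$, and put $x_c=|A_c|$ and $p_c=x_c/|A|$. For $\pi\in A_c$, write $r'(\pi)=r_{A_c}(\pi)$. Let $A^*$ consist of the members of $A$ whose full reversal lies in $A$. Then $r_A(\pi)=r'(\pi)+1$ on $A^*$, and $r_A(\pi)=r'(\pi)$ elsewhere. By the induction hypothesis, applied to each $A_c$ with the last entry deleted, it suffices to prove
\begin{equation}\label{eq:cross}
\sum_{\pi\in A^*}\log(r'(\pi)+2)\le\sum_bx_b\log\frac1{p_b}.
\end{equation}

For $b\ne c$, let $A^*_{bc}$ be the set of members of $A^*$ with first entry $b$ and last entry $c$, and let $m_{bc}$ be its size. Full reversal shows that $m_{bc}=m_{cb}$, so $m_b:=\sum_cm_{bc}\le x_b$. Each member of $A_c$ is equal or adjacent to at most one ordering with first entry $b$. Therefore
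\[
\sum_{\pi\in A^*_{bc}}(r'(\pi)+1)\le x_c.
\]
For $\pi\in A^*_{bc}$, we use the inequality $\log(r'(\pi)+2)\le\log\frac1{p_b}+(r'(\pi)+2)p_b-1$. Since $\sum_{c\ne b}x_cp_b=x_b(1-p_b)$, the left side of \eqref{eq:cross} is at most
\[
\sum_b\Bigl(m_b\log\frac1{p_b}+\sum_{c\ne b}(x_c+m_{bc})p_b-m_b\Bigr)
=\sum_b\Bigl(m_b\log\frac1{p_b}+(x_b-m_b)(1-p_b)\Bigr).
\]
Now \eqref{eq:cross} follows from $1-p_b\le\log\frac1{p_b}$.
\end{proof}

For real $x\ge1$, define $y=y(x)\ge1$ by $\Gamma(y+1)=x$. As $\log\Gamma$ is convex, Lemma~\ref{lem:prefix} and Jensen's inequality give
\begin{equation}\label{eq:average}
\frac1{|A|}\sum_{\pi\in A}r_A(\pi)\le y(|A|)-1.
\end{equation}

To pass from prefix reversals to all reversals, we need a slight modification of the function $\binom{y(x)}2$. Let $\psi=\Gamma'/\Gamma$. For a parameter $K$, put
\[
\alpha(x)=\max\left\{K,\frac{y(x)-1/2}{\psi(y(x)+1)}\right\},\qquad
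\Phi(x)=\int_1^x\frac{\alpha(z)}z\,dz.
\]
The following facts are verified in the Appendix.

\begin{lemma}\label{lem:analytic}
Let $K$ be sufficiently large, and write $y=y(x)$.\\
(i) $\alpha$ is nondecreasing, $\alpha(x)\le\max\{K,y\}$, and $\Phi$ is concave.\\
(ii) $\Phi(x)-\Phi(x/y)\ge y-1$ for $x\ge2$.\\
(iii) $\Phi(x)\le\binom y2+K^4$.\\
(iv) If $1\le x'\le x/\alpha(x/y)$, then $y(x)-y(x')\ge1-o(1)$ as $x\to\infty$, uniformly in $K$.
\end{lemma}

Call position $j$ of $\pi=(v_1,\dots,v_N)\in A$ \emph{unstable} if, for some $l$, a member of $A$ is obtained by replacing $v_j,\dots,v_l$ with one of
\begin{equation}\label{eq:moves}
v_l,v_{l-1},\dots,v_j\quad(l>j),\qquad\qquad
v_{j+2},\dots,v_l,v_{j+1},v_j\quad(l\ge j+2).
\end{equation}

\begin{lemma}\label{lem:reversal}
There is a function $\omega=\omega(k)\to\infty$ with the following property. For every family $A$ with $|A|\le2\cdot k!$, there is a function $\nu:A\to\{0,1,2,\dots\}$ such that\\
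(i) every $\pi\in A$ has at most $k+o(k)+\nu(\pi)$ unstable positions,\\
(ii) $\frac1{|A|}\sum_{\pi\in A}\bigl(R_A(\pi)+\omega\nu(\pi)\bigr)\le\binom k2+o(k)$.\\
The error terms depend only on $k$.
\end{lemma}
\begin{proof}
Take $K=\log k$. Let $B$ be any family, and put $x=|B|$ and $y=y(x)$. Partition $B$ into nonempty \emph{classes} $B_1,B_2,\dots$ according to the first entry, with sizes $x_1\ge x_2\ge\cdots$, and put $p_i=x_i/x$. If $x\ge2$, write $a=\alpha(x/y)$. Call $B$ \emph{wide} if $x\ge2$ and $p_1\le1/a$, and \emph{narrow} otherwise. Define
\[
\delta(B)=x\Phi(x)-\sum_ix_i\Phi(x_i)-\sum_{\pi\in B}r_B(\pi).
\]

\begin{claim}\label{cl:delta}
We have $\delta(B)\ge0$. If $B$ is narrow, then $\delta(B)\ge(\log K-2)(x-x_1)$.
\end{claim}
\begin{proof}
We use induction on the number of classes. A nontrivial prefix reversal changes the first entry, so $\delta(B)=0$ if there is only one class. Suppose there are at least two.

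\noindent{\bf Case 1.} $B$ is narrow.

Here $1/a<p_1<1$. Either $a=K$, or $a\le y$ and hence $x_1>x/y$. In both cases $\alpha\ge a$ on $[x_1,x]$. The function $p\log(1/p)/(1-p)$ is increasing on $(0,1)$, so
\[
x_1\bigl(\Phi(x)-\Phi(x_1)\bigr)\ge axp_1\log\frac1{p_1}\ge(x-x_1)\log a.
\]
At most $x-x_1$ edges join $B_1$ to $B\setminus B_1$. As $\Phi$ is increasing, we obtain
\[
\delta(B)\ge\delta(B\setminus B_1)+(\log a-2)(x-x_1)\ge(\log K-2)(x-x_1).
\]

\noindent{\bf Case 2.} $B$ is wide.

Let $\bar r$ be the average of $r_B$. Let $E_i$ be the number of edges from $B_i$ to later classes, so that $E_i\le\sum_{j>i}x_j$. Applying \eqref{eq:average} to $\bigcup_{j\ge i}B_j$ gives
\[
T_i:=\sum_{j\ge i}\bigl((y-1)x_j-2E_j\bigr)\ge0.
\]
Since the $p_i$ are nonincreasing, summation by parts yields
\[
\sum_ip_i\bigl((y-1)x_i-2E_i\bigr)\le p_1T_1=p_1x(y-1-\bar r).
\]
Also $2\sum_ip_iE_i\le x(1-\sum_ip_i^2)$. Hence $y\sum_ip_i^2\le1+p_1(y-1-\bar r)$, where $y-1-\bar r\ge0$. We now use Jensen's inequality, the tangent to $\Phi$ at $x/y$, and finally Lemma~\ref{lem:analytic}(ii) together with $ap_1\le1$:
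\[
\sum_ip_i\Phi(x_i)\le\Phi\Bigl(x\sum_ip_i^2\Bigr)
\le\Phi(x/y)+ap_1(y-1-\bar r)\le\Phi(x)-\bar r.
\]
Thus $\delta(B)\ge0$.
\end{proof}

For each prefix of length less than $N$ that occurs in $A$, let $B$ be the family of its continuations. Summing over all these prefixes, including the empty one, and using $\Phi(1)=0$, we get
\begin{equation}\label{eq:telescope}
\sum_B\delta(B)=|A|\Phi(|A|)-\sum_{\pi\in A}R_A(\pi).
\end{equation}
Call position $j$ of $\pi$ wide or narrow according to the family of continuations of its first $j-1$ entries. Let $\nu(\pi)$ be the number of narrow unstable positions of $\pi$.

Both moves in \eqref{eq:moves} keep the first $j-1$ entries and send $v_j$ to position $l$. So $\pi$ is determined by $j$, $v_j$, the type of the move and its result. It follows that the first position is unstable for at most $2(x-x_1)$ members of $B_1$, and hence for at most $3(x-x_1)$ members of $B$. Put $\omega=(\log K-2)/3$. By Claim~\ref{cl:delta} and \eqref{eq:telescope}, the average in (ii) is at most $\Phi(|A|)$. Since $y(2\cdot k!)=k+o(1)$, Lemma~\ref{lem:analytic}(iii) gives (ii).

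For (i), read $\pi$ from left to right. At a wide position, the number $x$ of continuations is divided by at least $\alpha(x/y)\ge2$. By Lemma~\ref{lem:analytic}(iv), this happens at most $k+o(k)$ times while $y\ge\sqrt k$. Afterwards $\log x\le\sqrt k\log k$, so it happens only $o(k)$ more times.
\end{proof}

\section{Proof of Theorem~\ref{thm:explicit}}

Define a nondecreasing function $F$ on the integers by $F(\tau)=1$ for $\tau\le0$ and
\[
F\left(\binom k2+j\right)=(j+1)\,k!\qquad(k\ge1,\ 0\le j\le k).
\]
The values agree where the ranges overlap. Note that
\begin{equation}\label{eq:F}
F\left(\binom k2-j\right)\ge\left(1-\frac jk\right)k!\qquad(j\ge0),
\end{equation}
with equality for $j\le k-1$.

Let $a,b$ be nonadjacent vertices of a graph $G$ with $N\ge1$ other vertices. Let $p(G,a,b)$ be the number of Hamilton $(a,b)$-paths, and put
\[
\tau(G,a,b)=\sum_{v\ne a,b}d(v)-\frac{N(N+3)}2.
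\]
We deduce Theorem~\ref{thm:explicit} from a stronger result on paths.

\begin{theorem}\label{thm:paths}
If $p(G,a,b)>0$, then $p(G,a,b)\ge F(\tau(G,a,b))$.
\end{theorem}

We regard the Hamilton $(a,b)$-paths as a family $A$ of orderings of $V(G)\setminus\{a,b\}$.

\begin{lemma}\label{lem:peel}
Let $N\ge2$, and suppose that $v$ follows $a$ on some Hamilton $(a,b)$-path. Put $\rho_v=d(a)+d(v)-N-2$, and let $G_v$ be $G-a$ with the edge $vb$ deleted if it is present. Then every $\pi\in A$ starting with $v$ has $r_A(\pi)\ge\rho_v$. Moreover,
\[
\tau(G_v,v,b)=\tau(G,a,b)-\rho_v,\qquad
p(G,a,b)\ge\max\{1,1+\rho_v\}\,p(G_v,v,b).
\]
\end{lemma}
\begin{proof}
Let $av_1\cdots v_Nv_{N+1}$ be a Hamilton path with $v_1=v$ and $v_{N+1}=b$. Among the $N-1$ indices $j\in\{2,\dots,N\}$, exactly $d(a)-1$ have $av_j\in E(G)$, and exactly $d(v)-2$ have $vv_{j+1}\in E(G)$. At least $\rho_v$ indices have both properties, and for these we may reverse $v_1,\dots,v_j$.

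Each path not starting with $av$ is obtained at most once in this way, which gives the bound on $p(G,a,b)$. Finally, in passing to $G_v$ the degree sum in the definition of $\tau$ decreases by $d(v)+d(a)-1$, while $N(N+3)/2$ decreases by $N+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:paths}]
We use induction on $N$. There is nothing to prove if $\tau=\tau(G,a,b)\le0$, and this includes the case $N=1$. So let $\tau=\binom k2+j$ with $1\le j\le k$. If $\rho_v\ge k$ for every $v$ as in Lemma~\ref{lem:peel}, then Lemma~\ref{lem:prefix} gives $|A|\ge(k+1)!\ge F(\tau)$.

Otherwise take $v$ with $\rho=\rho_v\le k-1$. By induction, $|A|\ge\max\{1,1+\rho\}F(\tau-\rho)$, which suffices if $\rho\le0$. If $1\le\rho\le j$, then
\[
(1+\rho)F(\tau-\rho)=(1+\rho)(j-\rho+1)\,k!\ge(j+1)\,k!.
\]
If $j<\rho\le k-1$, then
\[
(1+\rho)F(\tau-\rho)=(1+\rho)(k+j-\rho)\,(k-1)!\ge(j+1)\,k!,
\]
since $(1+\rho)(k+j-\rho)-(j+1)k=(\rho-j)(k-1-\rho)$.
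\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
For a hamiltonian graph $G$ of order $n$, put
\[
\tau(G)=2e(G)-\frac{(n-1)(n+2)}2.
\]
Replace one vertex by two nonadjacent copies $a,b$, each having all of its neighbors. The resulting graph $G^*$ has $p(G^*,a,b)=2h(G)$ and $\tau(G^*,a,b)=\tau(G)$. Hence
\begin{equation}\label{eq:cycle}
2h(G)\ge F(\tau(G)).
\end{equation}
The hypothesis says that $\tau(G)\ge\binom k2+1$, so $h(G)\ge k!$.
\end{proof}

We record one more consequence of Theorem~\ref{thm:paths}. If the edge $ab$ lies on a Hamilton cycle, then $\tau(G-ab,a,b)=\tau(G)-\rho(ab)$, and so
\begin{equation}\label{eq:edge}
h_{ab}(G)\ge F\bigl(\tau(G)-\rho(ab)\bigr).
\end{equation}

\section{Proof of Theorem~\ref{thm:main}}

Suppose that the theorem fails for arbitrarily large $k$. For each such $k$, let $G$ be a hamiltonian graph of smallest order $n$ that satisfies \eqref{eq:main} and has $h(G)<k!$. Asymptotic notation refers to $k\to\infty$. From \eqref{eq:main} we have $n\ge k+2$ and
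\begin{equation}\label{eq:size}
2e(G)\ge\frac{n^2+k^2}2+1.
\end{equation}
We first show that $n=k+o(k)$, by estimating the number of gaps of a random Hamilton cycle from both sides. Theorem~\ref{thm:paths} is then accurate enough to finish the proof.

For a Hamilton cycle $H=v_0\cdots v_{n-1}v_0$, call the edge $e_i$ \emph{bypassed} if $v_{i-1}v_{i+2}\in E(G)$. The minimality of $n$ is used only in the following claim.

\begin{claim}\label{cl:bypass}
If $e_i$ is bypassed, then at least one of the following holds:\\
(a) $\{e_{i-2},e_{i+1}\}$ is a switch,\\
(b) $e_{i-1}$ belongs to a switch,\\
(c) $v_jv_{i+1},v_{j+1}v_i\in E(G)$ for some $j$ with $i+3\le j\le i+n-3$.
\end{claim}
\begin{proof}
Let $i=0$. If $v_{-2}v_1\in E(G)$, then (a) holds, so assume otherwise. Form $G'$ by replacing $v_{-1},v_0,v_1$ with one vertex $z$, joined to $v_{-2}$, to $v_2$, and to the remaining common neighbors of $v_{-1}$ and $v_1$. Then $G'$ is hamiltonian. Any two neighbors of $z$ can be joined in $G$ to different ends of the path $v_{-1}v_0v_1$. So every Hamilton cycle of $G'$ lifts to one of $G$, and $h(G')\le h(G)$. Since $\lfloor n^2/4\rfloor-\lfloor(n-2)^2/4\rfloor=n-1$, minimality gives $e(G)-e(G')\ge n$.

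For $j=1,2$, let $\xi_j$ be the indicator of $v_{-1}v_j\in E(G)$. For $3\le j\le n-3$, let $\xi_j$ be the indicator that $v_j$ is adjacent to $v_{-1}$ or $v_1$. Let $\zeta_j$ be the indicator of $v_0v_{j+1}\in E(G)$. Then
\[
e(G)-e(G')=2+\sum_{j=1}^{n-3}(\xi_j+\zeta_j),
\]
so $\xi_j=\zeta_j=1$ for some $j$. If $v_{-1}v_j\in E(G)$, then $\{e_{-1},e_j\}$ is a switch. Otherwise (c) holds.
\end{proof}

In case (c), we get a new Hamilton cycle by removing $v_i,v_{i+1}$ from their place and inserting them, reversed, into $e_j$. We call $e_j$ a \emph{target} of $e_i$.

If neither $e_i$ nor $e_{i+1}$ is bypassed, then $\{e_{i-1},e_{i+2}\}$ is a gap. These gaps are distinct, so
\begin{equation}\label{eq:local}
Z(H)\ge\bigl|\{i:\text{neither $e_i$ nor $e_{i+1}$ is bypassed}\}\bigr|.
\end{equation}

For a vertex $o$, called the \emph{root}, read every Hamilton cycle from $o$ in both directions. This gives a family $A_o$ of $2h(G)$ orderings of $V(G)\setminus\{o\}$. Let $\nu_o$ be the function given by Lemma~\ref{lem:reversal}, and let $\bar\nu_o$ be its average. The switches of $H$ give distinct reversals, so $R_{A_o}(\pi)\ge S(H)$ for both orderings $\pi$ of $H$. From now on, expectations refer to a uniformly random Hamilton cycle $H$. By Lemma~\ref{lem:switch}(ii) and \eqref{eq:size},
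\begin{equation}\label{eq:S}
S(H)\ge\frac{k^2-n}2+Z(H).
\end{equation}
Lemma~\ref{lem:reversal}(ii) therefore gives, for every root $o$,
\begin{equation}\label{eq:upper}
\E Z+\omega\bar\nu_o\le\frac{n-k}2+o(k).
\end{equation}

\begin{claim}\label{cl:linear}
We have $n=O(k)$ and $\E Z=O(k)$. Moreover, $\bar\nu_o=o(k)$ uniformly in the root.
\end{claim}
\begin{proof}
Suppose that $e_i$ is bypassed and that the root is not among $v_{i-1},v_i,v_{i+1},v_{i+2}$. By Claim~\ref{cl:bypass}, either $e_{i-1}$ or $e_{i+1}$ has a partner in a switch, or $e_i$ has a target. In one of the two orderings $\pi,\pi'$ of $H$, the partner or target comes later. In that ordering, one of the four vertices occupies an unstable position. By Lemma~\ref{lem:reversal}(i), $H$ thus has at most $O(k)+4\nu_o(\pi)+4\nu_o(\pi')$ bypassed edges.

Now \eqref{eq:local} gives $\E Z\ge n-O(k)-16\bar\nu_o$. Together with \eqref{eq:upper}, this yields $n/2+(\omega-16)\bar\nu_o=O(k)$. All three assertions follow.
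\end{proof}

In particular, \eqref{eq:S} gives $S(H)\ge k^2/2-O(k)$ for every $H$. Let $U=U(H)$ be the set of edges of $H$ that belong to a switch. Let $W=W(H)$ be the set of bypassed edges $e_i$ with $e_{i-1},e_i,e_{i+1}\notin U$. Put $u=|U|$ and $w=|W|$, and let
\[
Q=\binom u2-S(H)
\]
be the number of pairs in $U$ that are not switches. Since $Q\ge0$, we have $k-O(1)\le u\le n$.

\begin{claim}\label{cl:clique}
We have $\E|u-k|=o(k)$, $\E w=o(k)$ and $\E Q=o(k^2)$.
\end{claim}
\begin{proof}
Fix $H$. For each $f\in U$ and each direction, choose the root so that $f$ is the last edge traversed. This gives $2u$ rooted orderings of $H$, and we count their unstable positions.

Let $g\in U$. Number the other edges of $U$ by $1,\dots,u-1$ around $H$, starting from $g$. Let $a$ and $b$ be the smallest and largest numbers of edges forming a switch with $g$. In one direction, $g$ precedes one of these edges for $u-a$ choices of $f$. In the other direction it does so for $b$ choices. Each time, the position of the second vertex of $g$ is unstable. Since $u-a+b\ge u-1+s_H(g)$, the edges of $U$ account for at least $u(u-1)+2S(H)$ unstable positions.

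Next let $g\in W$. By Claim~\ref{cl:bypass}, $g$ has a target. For every $f\in U$, the target comes after $g$ in at least one direction, and then the position of the first vertex of $g$ is unstable. This position was not counted above, because the edge preceding $g$ is not in $U$. So $W$ accounts for at least $uw$ further positions.

Let $L(H)$ be the sum of $\nu_o(\pi)$ over all roots $o$ and both orderings $\pi\in A_o$ of $H$. Dividing our count by $2u$ and applying Lemma~\ref{lem:reversal}(i), we obtain
\[
\frac{u-1}2+\frac{S(H)}u+\frac w2\le k+o(k)+\frac{L(H)}{2u}.
\]
The left side is at least $k+\frac{(u-k)^2}{2u}+\frac w2-O(1)$. By Claim~\ref{cl:linear}, $\E L=o(k^2)$ and $u=\Theta(k)$. Hence $\E(u-k)^2=o(k^2)$ and $\E w=o(k)$. Finally, $Q\le(u^2-k^2)/2+O(k)$, so $\E Q=o(k^2)$.
\end{proof}

The edges of $U$ form $m=m(H)$ maximal subpaths of $H$, where we put $m=0$ if $U=E(H)$.

\begin{claim}\label{cl:runs}
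We have $\E m=o(k)$.
\end{claim}
\begin{proof}
Call a pair $\{e_i,e_j\}$ of vertex-disjoint edges of $H$ a \emph{split} if exactly one of them is in $U$ and $v_iv_{j+1},v_{i+1}v_j\in E(G)$. Let $Y$ be the number of splits. We first show that $\E Y=o(k^2)$.

A switch \emph{crosses} a split if their four edges are distinct and alternate around $H$. Let $X(H)$ be the number of crossing pairs. Suppose that a switch turns $H$ into $H'$. It reverses an arc containing exactly one edge of each split that it crosses, so each such split becomes a switch of $H'$. If $g$ is the edge of this split outside $U(H)$, then $\rho(g)\le1$ by Lemma~\ref{lem:switch}(i). The same lemma, applied to $H'$, gives $s_{H'}(g)\le z_{H'}(g)$. The switch therefore crosses at most $2Z(H')$ splits. Each $H'$ arises $S(H')\le n^2/2$ times in this way, so
\[
\E X\le n^2\,\E Z=O(k^3).
\]

Fix $\eta>0$. At most $2n(\eta k+1)$ splits have fewer than $\eta k$ edges of $U$ on one of the two arcs between their edges. Every other split is crossed by at least $\eta^2k^2-Q$ switches. By Claim~\ref{cl:clique}, with probability $1-o(1)$ we have $Q\le\eta^2k^2/2$, and then
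\[
Y\le2n(\eta k+1)+\frac{2X}{\eta^2k^2}.
\]
Since always $Y\le n^2=O(k^2)$, and $\eta$ is arbitrary, $\E Y=o(k^2)$.

There are $m^2$ pairs $(i,j)$ with $e_{i-1},e_{j+1}\in U$ and $e_i,e_j\notin U$. Discard the $O(m)$ pairs in which $i$ and $j$ have cyclic distance at most $4$. Discard also the at most $2Q$ pairs for which $\{e_{i-1},e_{j+1}\}$ is not a switch. For each remaining pair, $v_{i-1}v_{j+1}$ and $v_iv_{j+2}$ are edges. If $v_iv_j\in E(G)$, then $\{e_{i-1},e_j\}$ is a split. If $v_{i+1}v_{j+1}\in E(G)$, then $\{e_i,e_{j+1}\}$ is a split. Otherwise $\{e_i,e_j\}$ is a gap. Thus
\[
m^2\le O(m)+2Q+2Y+2Z,
\]
and $\E m^2=o(k^2)$.
\end{proof}

\begin{claim}\label{cl:order}
We have $k+4\le n\le k+o(k)$ and $\tau(G)\ge\binom k2-o(k)$.
\end{claim}
\begin{proof}
If $e_i$ or $e_{i+1}$ is bypassed, then one of them is in $W$, or one of $e_{i-1},\dots,e_{i+2}$ is in $U$. By \eqref{eq:local}, $Z\ge n-u-3m-2w$. Claims~\ref{cl:clique} and~\ref{cl:runs} give $\E Z\ge n-k-o(k)$. Comparing this with \eqref{eq:upper}, we get $n\le k+o(k)$.

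By \eqref{eq:size}, $\tau(G)\ge\binom k2+\frac{k+4-n}2$, which gives the last assertion. If $n\le k+3$, then $\tau(G)\ge\binom k2+1$ by integrality, and \eqref{eq:cycle} contradicts $h(G)<k!$.
\end{proof}

In any graph, call an edge $ab$ that lies on a Hamilton cycle \emph{low} if $\rho(ab)\le1$, and \emph{high} otherwise. We shall apply the next claim to $G$ and to one other graph.

\begin{claim}\label{cl:dichotomy}
Let $J$ be a hamiltonian graph of order $k+o(k)$ with $\tau(J)\ge\binom k2-o(k)$ and $h(J)<k!$.\\
(i) Each high edge lies on $O(h(J)/k)$ Hamilton cycles, and its ends have degree $k-o(k)$.\\
(ii) Each low edge $ab$ lies on at least $(1-o(1))k!$ Hamilton cycles, and $\rho(ab)\ge-o(k)$.\\
(iii) If $J$ has no low edge, then its order is at most $k+1$.
\end{claim}
\begin{proof}
Let $\rho=\rho(ab)\ge2$. By Lemma~\ref{lem:switch}(iii), \eqref{eq:edge} and \eqref{eq:F},
\[
1>\frac{h(J)}{k!}\ge\frac{\rho+1}2\left(1-\frac\rho k-o(1)\right).
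\]
This forces $\rho\ge k-o(k)$. So both degrees are $k-o(k)$, and Lemma~\ref{lem:switch}(iii) completes (i). Part (ii) follows from \eqref{eq:edge} and \eqref{eq:F}, since $h(J)<k!$ forces $\tau(J)-\rho(ab)<\binom k2$.

For (iii), suppose that $J$ has order $n'=k+1+r$ with $r\ge1$. By (i), its minimum degree is $n'-o(k)$. If $J$ has $\mu$ non-edges, then $\tau(J)=\binom{n'-1}2-2\mu$, so $2\mu\le rn'+o(k)$. Delete these $\mu$ edges from $K_{n'}$ one at a time. By Lemma~\ref{lem:switch}(iii), each deletion destroys at most a fraction $(2+o(1))/n'$ of the current Hamilton cycles. Therefore
\[
h(J)\ge\frac{(n'-1)!}2\exp\left(-\frac{3\mu}{n'}\right)
\ge\frac{k!\,k^r}2\exp\left(-\frac{3r}2-o(1)\right)>k!,
\]
a contradiction.
\end{proof}

By Claims~\ref{cl:order} and~\ref{cl:dichotomy}, $G$ has a low edge. Let $P$ be a longest path of low edges that is contained in a Hamilton cycle. The values $\rho(ab)$ along any Hamilton cycle sum to $4e(G)-n^2>n$, so no Hamilton cycle consists entirely of low edges. Hence, in every Hamilton cycle containing $P$, the edges leaving the ends of $P$ are high. In particular, both ends of $P$ have degree $k-o(k)$, and so $P$ has at least two edges.

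\begin{claim}\label{cl:P}
All but $o(h(G))$ Hamilton cycles contain $P$.
\end{claim}
\begin{proof}
Let $ba$ be the first edge of $P$, so that $\tau(G-ab,a,b)\ge\tau(G)-1$. Apply Lemma~\ref{lem:peel} repeatedly, keeping $b$ fixed and moving the other terminal along $P$. We show that $\tau$ never decreases.

Consider a first step with $\rho_v\ge1$. By Lemma~\ref{lem:peel}, Theorem~\ref{thm:paths} and \eqref{eq:F},
\[
k!>h(G)\ge(1+\rho_v)\left(1-\frac{\rho_v}k-o(1)\right)k!.
\]
Hence $\rho_v\ge k-o(k)$. The current terminal and $v$ both have degree at least $\rho_v$, so the edge joining them is high. This is impossible, as it belongs to $P$.

At the end of the process, Theorem~\ref{thm:paths} shows that at least $F(\tau(G)-1)\ge(1-o(1))k!$ Hamilton cycles contain $P$.
\end{proof}

\noindent{\bf Case 1.} $P$ has at least three edges.

Label each Hamilton cycle containing $P$ so that $P$ ends with $v_{-2}v_{-1}v_0v_1$. Since $v_0v_1$ is low, $d(v_0)=o(k)$. By Claim~\ref{cl:dichotomy}(ii), $v_{-1}$ then has only $o(k)$ non-neighbors. The edge $v_1v_2$ is high, so each possible $v_2$ occurs in $O(h(G)/k)$ cycles. Consequently, in $(1-o(1))h(G)$ Hamilton cycles, $P$ is present and $e_0$ is bypassed.

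By Claim~\ref{cl:bypass}, each of these cycles can be changed into one that does not contain $P$. The change is a switch at $e_{-2}$, a switch at $e_{-1}$, or a move of $e_0$ to a target. Each of the three kinds produces a given cycle at most twice. For switches this was noted in the proof of Lemma~\ref{lem:switch}. For the third kind, the original cycle is determined by $v_2$, which is one of the two neighbors of $v_{-1}$ on the new cycle. So at least $(1-o(1))h(G)/6$ Hamilton cycles do not contain $P$, contradicting Claim~\ref{cl:P}.

\medskip
\noindent{\bf Case 2.} $P=axb$ has two edges.

Here $d(x)=o(k)$. Form $J$ by replacing $a,x,b$ with one vertex, joined to the common neighbors of $a$ and $b$ other than $x$. Both $a$ and $b$ have $o(k)$ non-neighbors. By Claims~\ref{cl:dichotomy}(i) and~\ref{cl:P}, almost every Hamilton cycle of $G$ contains $P$ and continues to a common neighbor at both ends. Hence $J$ is hamiltonian. Every Hamilton cycle of $J$ lifts to two of $G$, so $h(J)<k!/2$.

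Moreover, $e(G)-e(J)\le n+o(k)$, so
\[
\tau(J)=\tau(G)-2\bigl(e(G)-e(J)\bigr)+2n-1\ge\binom k2-o(k).
\]
Thus Claim~\ref{cl:dichotomy} applies to $J$. By part (ii), $J$ has no low edge, and then part (iii) gives $n-2\le k+1$. This contradicts Claim~\ref{cl:order} and proves Theorem~\ref{thm:main}.\qed

\section{Remarks}\label{sec:remarks}

We obtain extremal graphs by enlarging the clique in Sheehan's construction~\cite{Sheehan}. Let $n=k+2r+1$ with $k,r\ge1$. Take a complete graph on $\{y_0,\dots,y_r\}\cup M$, where $|M|=k$, and add vertices $x_1,\dots,x_r$. Join $x_1$ to $y_0$ and $y_1$, and join $x_i$ to $y_1,\dots,y_i$ for $2\le i\le r$. The resulting graph $G_{n,k}$ has
\[
\binom{k+r+1}2+\binom{r+1}2+1=\floor{\frac{n^2}4}+\floor{\frac{k^2}4}+1
\]
edges. Every Hamilton cycle contains the path $y_0x_1y_1\cdots x_ry_r$. Indeed, once $y_0x_1\cdots x_{i-1}y_{i-1}$ is forced, the only neighbors available to $x_i$ are $y_{i-1}$ and $y_i$. The cycle is completed by an arbitrary ordering of $M$, so $h(G_{n,k})=k!$.

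\begin{proof}[Proof of Corollary~\ref{cor:main}]
The first assertion and the lower bound follow from Theorem~\ref{thm:main} and the construction above. For the upper bound, choose $k\in\{\lfloor2\sqrt t\rfloor+1,\lfloor2\sqrt t\rfloor+2\}$ with $n-k$ odd. Then $\lfloor k^2/4\rfloor\ge t$. If $n\ge k+3$, delete $\lfloor k^2/4\rfloor-t$ chords of a Hamilton cycle of $G_{n,k}$. Otherwise $n\le k+1$, and every graph of order $n$ has at most $k!$ Hamilton cycles.
\end{proof}

It follows that, as $p\to\infty$ with $p\le(n-1)!/2$, the maximum size of a hamiltonian graph of order $n$ with at most $p$ Hamilton cycles is
\[
\frac{n^2}4+\left(\frac14+o(1)\right)\left(\frac{\log p}{\log\log p}\right)^2.
\]

Theorem~\ref{thm:main} also applies to long cycles that are not spanning. Let $k\ge k_0$ and $3\le\ell\le n$, and let $G$ be a hamiltonian graph exceeding the bound \eqref{eq:main} by at least $(n-\ell)n/2$ edges. By Bondy's theorem, $G$ has a cycle of length $\ell$. Deleting one vertex lowers $e(G)-\lfloor|V(G)|^2/4\rfloor$ by at most $n/2$, so the graph induced by this cycle satisfies \eqref{eq:main} with $\ell$ in place of $n$. Hence $G$ has at least $k!$ cycles of length $\ell$ on a single vertex set.

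Some lower bound on $k$ is necessary in Theorem~\ref{thm:main}. The graph $G_{7,2}+x_1y_2$ satisfies \eqref{eq:main} with $k=3$, but it has only four Hamilton cycles. We have not determined the smallest admissible $k_0$. The exact value of $h(n,t)$ for the pairs not covered by the first assertion of Corollary~\ref{cor:main} also remains open in general.

\appendix

\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:analytic}]
Put $\beta(x)=(y-1/2)/\psi(y+1)$, so that $\alpha=\max\{K,\beta\}$. Since $\frac{d}{dy}\log x=\psi(y+1)>0$ for $y\ge1$, we have
\begin{equation}\label{eq:integral}
\int_1^x\frac{\beta(z)}z\,dz=\binom y2.
\end{equation}
We use the standard facts that $\psi$ is increasing, $\psi(y+1)=\log y+O(1/y)$ and $\psi'(y+1)=O(1/y)$. They give
\[
\beta=(1+o(1))\frac y{\log y},\qquad\frac d{dy}\log\beta=\frac{1+o(1)}y.
\]
So there is an absolute constant $y_0$ such that, for $y\ge y_0$, the function $\beta$ is increasing, $\beta(x)/x$ is decreasing, and $\beta\le y$. If $K$ is large, then $\alpha=K$ for $y\le y_0$. Thus $\alpha$ is nondecreasing, $\alpha\le\max\{K,y\}$, and $\Phi'(x)=\alpha(x)/x$ is decreasing. This proves (i).

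For $x\ge2$ we have $y(x/y)=y-1$. So \eqref{eq:integral} gives $\Phi(x)-\Phi(x/y)\ge\binom y2-\binom{y-1}2=y-1$, which is (ii).

Since $\alpha=\beta$ for $y\ge K^2$, equation \eqref{eq:integral} also gives $\Phi(x)-\binom y2\le K\log\Gamma(K^2+1)\le K^4$. This is (iii).

Finally, under the hypothesis of (iv),
\[
\bigl(y(x)-y(x')\bigr)\psi(y+1)\ge\log\frac x{x'}\ge\log\beta(x/y)=(1-o(1))\log y,
\]
and (iv) follows.
\end{proof}

\end{document}
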